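\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,stmaryrd}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand*{\MSO}{\mathrm{MSO}}
\newcommand*{\Lpm}{\mathrm L_\mu^{\pm}}
\newcommand*{\fS}{\mathfrak S}
\newcommand*{\fT}{\mathfrak T}
\newcommand*{\fK}{\mathfrak K}
\newcommand*{\cG}{\mathcal G}
\newcommand*{\sem}[1]{\llbracket #1\rrbracket}
\newcommand*{\edge}[1]{\xrightarrow{#1}}
\newcommand*{\inc}[1]{\mathrel{I_{#1}}}

\title{Monadic Second-Order Logic and the\\ Two-Way $\mu$-Calculus in the Finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the finite Janin--Walukiewicz theorem to backward modalities.
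We show that, over finite transition systems, a monadic second-order formula is preserved
under two-way refinement if, and only if, it is equivalent to a formula of the two-way
$\mu$-calculus whose modalities respect the polarities of the edge relations.
In particular, a formula that is invariant under two-way bisimulation in the finite, and
that is monotone or antitone in each edge relation, can be translated into the two-way
$\mu$-calculus. We also obtain a semantic description of the whole two-way $\mu$-calculus
inside $\MSO$ over finite structures.
\end{abstract}

\section{Introduction}

By a theorem of Janin and Walukiewicz~\cite{JW96}, the modal $\mu$-calculus defines exactly
the bisimulation-invariant properties of monadic second-order logic ($\MSO$).
For a long time it was unknown whether this remains true over finite systems.
Blumensath and Wolf~\cite{BW} used the composition method to confirm it for several restricted
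classes, and Colcombet, Doumane and Kuperberg~\cite{CDK} have since proved it for all finite
systems.

These results concern logics that follow edges forwards. Over arbitrary structures one can
allow backward moves as well, and even pass to guarded logics~\cite{GHO}.
In the finite, backward moves create two difficulties. The two-way $\mu$-calculus lacks the
finite model property (see~\cite{Boj}). Moreover, one can no longer merge two copies of a
subsystem, or split a state, without changing the behaviour of the system, because every
state sees its predecessors. To our knowledge, the strongest published result is that of
Pflueger, Marti and Kostylev~\cite{PMK}, which treats a fragment of $\MSO$.
The following characterisations hold over finite systems.

\begin{center}
\begin{tabular}{llll}
\toprule
logic & preserved under & modal logic & reference\\
\midrule
first-order & bisimulation & basic modal logic & \cite{Rosen}\\
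first-order & two-way bisimulation & two-way modal logic & \cite{Otto}\\
parameter-free monadic LFP & two-way bisimulation & two-way $\mu$-calculus & \cite{PMK}\\
$\MSO$ & bisimulation & $\mu$-calculus & \cite{CDK}\\
$\MSO$ & two-way refinement & $\Lpm$ & Theorem~\ref{Thm: main}\\
\bottomrule
\end{tabular}
\end{center}

We prove a characterisation with backward moves for full $\MSO$.
Our systems have three kinds of edges. \emph{Neutral} edges are followed forwards and are
matched in both systems, as in an ordinary bisimulation. \emph{Positive} and \emph{negative}
edges are followed in both directions, and they are matched like the must and may transitions
of a mixed transition system~\cite{DGG}. The corresponding logic $\Lpm$ has both forward
modalities for neutral edges, two-way diamonds for positive ones, two-way boxes for negative
ones, and unrestricted fixed points. We show that it captures the $\MSO$-properties of finite
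systems that are preserved under refinement.

The case where all edges are neutral is the theorem of~\cite{CDK}, which we use as the base of
our argument. It is not needed when there are no neutral edges. We do not settle the case of
two-way bisimulation for formulae that are neither monotone nor antitone in some relation.
Corollary~\ref{Cor: diagonal} turns that case into an extension problem for $\MSO$.

The paper is organised as follows. Section~\ref{Sect: refinement} contains the definitions and
the main theorem. Section~\ref{Sect: games} recalls what we need about the $\mu$-calculus.
In Section~\ref{Sect: types} we cut systems at their negative edges and assign types to the
pieces. The central step is taken in Section~\ref{Sect: cycles}: when pieces of complete type
are glued together, every violation of the given formula is caused by a single cycle of pieces.
Section~\ref{Sect: unravelling} shows that, after a finite unravelling, only directed cycles
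matter. In Section~\ref{Sect: reduction} we use this to eliminate the negative edges.
The main theorem follows by applying this elimination twice, with a negation in between.

\section{Preservation under refinement}\label{Sect: refinement}

Fix a finite set of unary predicates and a finite set of edge labels, partitioned into sets
$A^0$, $A^+$ and $A^-$ of \emph{neutral}, \emph{positive} and \emph{negative} labels.
A \emph{system} $\fS$ is a \emph{finite} structure with these predicates and with a binary
relation $E_a$ for each label~$a$. Formulae are evaluated at a state.
The sets of \emph{directions} are
\[
  \Delta^0 := A^0,\qquad
  \Delta^+ := \{a,\bar a : a\in A^+\},\qquad
  \Delta^- := \{a,\bar a : a\in A^-\},
\]
where $\bar{\bar a}=a$. If $(s,t)\in E_a$, we write $s\edge{a}t$ and $t\edge{\bar a}s$.
A positive edge \emph{at} $s$ is an edge $s\edge{\alpha}t$ with $\alpha\in\Delta^+$, and
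similarly for the other two kinds.

\begin{Def}
(a) A \emph{refinement} from $\fS$ to $\fT$ is a relation $Z\subseteq S\times T$ such that the
following holds whenever $(s,t)\in Z$.
\begin{description}
\item[\normalfont(prop)] $s$ and $t$ satisfy the same predicates.
\item[\normalfont(forth)] If $\alpha\in\Delta^0\cup\Delta^+$ and $s\edge\alpha s'$, then
  $t\edge\alpha t'$ for some $t'$ with $(s',t')\in Z$.
\item[\normalfont(back)] If $\alpha\in\Delta^0\cup\Delta^-$ and $t\edge\alpha t'$, then
  $s\edge\alpha s'$ for some $s'$ with $(s',t')\in Z$.
\end{description}
We call $Z$ a \emph{bisimulation} if both $Z$ and $Z^{-1}$ are refinements.

(b) A formula $\varphi$ is \emph{preserved under refinement} if $\fS,s\models\varphi$ implies
$\fT,t\models\varphi$ whenever some refinement from $\fS$ to $\fT$ contains $(s,t)$.

(c) The formulae of $\Lpm$ are built from $\top$, $\bot$, predicates, negated predicates and
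fixed-point variables by means of $\land$, $\lor$, $\mu$, $\nu$, the diamonds
$\langle\alpha\rangle$ with $\alpha\in\Delta^0\cup\Delta^+$, and the boxes $[\alpha]$ with
$\alpha\in\Delta^0\cup\Delta^-$.
\end{Def}

Refinement is the two-way version of covariant--contravariant simulation. See~\cite{AFFIP} for
that notion and for its relation to modal refinement. If all labels are neutral, our
bisimulations are the usual ones and $\Lpm$ is the usual $\mu$-calculus. If no label is neutral,
they are the two-way bisimulations.

\begin{Thm}[Colcombet, Doumane, Kuperberg \cite{CDK}]\label{Thm: CDK}
If all labels are neutral, every $\MSO$-formula that is bisimulation-invariant over finite
systems is equivalent, over finite systems, to a formula of the $\mu$-calculus.
\end{Thm}

(Several edge labels are reduced to a single one in the usual way, by recording in each state
the label of the incoming edge.) Our main result is the following extension.

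\begin{Thm}\label{Thm: main}
Over finite systems, the following statements about an $\MSO$-formula $\varphi$ are equivalent.
\begin{enumerate}
\item[\normalfont(1)] $\varphi$ is preserved under refinement.
\item[\normalfont(2)] $\varphi$ is bisimulation-invariant, and it is preserved when positive
  edges are added or negative edges are removed.
\item[\normalfont(3)] $\varphi$ is equivalent to an $\Lpm$-formula.
\end{enumerate}
\end{Thm}

The implication (1)~$\Rightarrow$~(3) is proved in Section~\ref{Sect: reduction}.
The others are easy.

\begin{proof}[Proof of the easy implications]
(3)~$\Rightarrow$~(1) is the usual induction on formulae and on the stages of fixed points.
(1)~$\Rightarrow$~(2) holds since bisimulations are refinements, and since the identity is a
refinement when positive edges are added or negative ones are removed.

(2)~$\Rightarrow$~(1) Let $Z$ be a refinement from $\fS$ to $\fT$. We regard $Z$ as a
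substructure of the direct product and form the disjoint union of $Z$, $\fS$ and $\fT$.
We obtain $\mathfrak M_1$ from this union by adding the edges $(s,t)\edge\beta s'$ for all
$\beta\in\Delta^-$ and $s\edge\beta s'$. We obtain $\mathfrak M_2$ by adding instead the edges
$(s,t)\edge\alpha t'$ for all $\alpha\in\Delta^+$ and $t\edge\alpha t'$.
The projection $Z\cup S\to S$ is a bisimulation between $\mathfrak M_1$ and $\fS$, and the
projection $Z\cup T\to T$ is one between $\mathfrak M_2$ and $\fT$.
As $\mathfrak M_2$ arises from $\mathfrak M_1$ by removing negative edges and adding positive
ones, the claim follows.
\end{proof}

\section{Games and projections}\label{Sect: games}

We write fixed-point formulae as systems of equations.

\begin{Def}
An \emph{equation system} is a finite family $(\psi_q)_{q\in Q}$ of $\Lpm$-formulae with free
variables among $(X_q)_{q\in Q}$, together with a priority for each $q\in Q$.
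Its \emph{game} on $\fS$ has the positions $S\times Q$. At $(t,q)$, Eve chooses a set
$W\subseteq S\times Q$ such that $\psi_q$ holds at $t$ when each $X_p$ is interpreted by
$\{v:(v,p)\in W\}$. Adam then chooses the next position from~$W$. A player who cannot move
loses. Infinite plays are decided by the parity condition.
\end{Def}

We use two classical facts. For (a), see \cite{AN,GTW}. Part (b) is the disjunctive normal form
of Janin and Walukiewicz~\cite{JW95}.

\begin{Thm}\label{Thm: games}
{\normalfont(a)} For every equation system, there are closed $\Lpm$-formulae $\psi_q^*$ such that
$\fS,t\models\psi^*_q$ if, and only if, Eve wins from $(t,q)$. If she wins, she has a positional
winning strategy.

{\normalfont(b)} If all labels are neutral, every closed formula is equivalent to some $\psi_q^*$,
for an equation system whose members are disjunctions of formulae of the form
\[
  \lambda\land\bigwedge_{\alpha}\Bigl(\,\bigwedge_{p\in\Phi_\alpha}\langle\alpha\rangle X_p
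      \ \land\ [\alpha]\bigvee_{p\in\Phi_\alpha}X_p\Bigr).
\]
Here $\alpha$ ranges over all labels, $\Phi_\alpha\subseteq Q$, and $\lambda$ is a consistent
conjunction of literals that mentions every predicate.
\end{Thm}

D'Agostino and Hollenberg~\cite{DH} used this normal form to eliminate bisimulation quantifiers.
We need a variant of their argument.

\begin{Def}
Let $\Gamma$ be a finite set of new predicates, called \emph{flags}. A \emph{decorated system}
$\fK$ is a system with these additional predicates and with labels in $A^0\cup A^+$ only.
We denote the set of flags of a state $k$ by $\delta(k)$.
A \emph{projection} $h:\fK\to\fS$ is a map such that $k$ and $h(k)$ satisfy the same old
predicates, $h$ preserves edges, and every neutral edge at $h(k)$ is the image of one at~$k$.
\end{Def}

\begin{Lem}\label{Lem: projection}
For every closed $\Lpm$-formula $\chi$ over decorated systems, there is an $\Lpm$-formula
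$\chi^\exists$ with free variables $(U_\delta)_{\delta\subseteq\Gamma}$ such that $\chi^\exists$
holds at a state $t$ of $\fS$ if, and only if, there are a decorated system $\fK$, a state $k_0$
and a projection $h:\fK\to\fS$ with
\[
  \fK,k_0\models\chi,\qquad h(k_0)=t,\qquad h(k)\in U_{\delta(k)}\quad\text{for all }k\in K.
\]
\end{Lem}

\begin{proof}
We temporarily regard the directions in $\Delta^0\cup\Delta^+$ as unrelated neutral labels and
write $\chi$ as $\psi^*_{q_0}$, using Theorem~\ref{Thm: games}\,(b). In each disjunct we delete
the boxes $[\alpha]$ with $\alpha\in\Delta^+$, and we replace the flag literals of $\lambda$ by
$U_\delta$, where $\delta$ is the set of flags they describe. Let $\chi^\exists$ be the formula
for $q_0$ in the resulting system, the $U_\delta$ being treated as predicates. They occur
only positively.

Suppose that $\fK$, $k_0$ and $h$ are given. The image under $h$ of a legal move of Eve in the
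original game on $\fK$ is a legal move in the new game on $\fS$. She therefore wins the new game
by keeping track of a preimage of the play.

Conversely, fix a positional winning strategy for the new game. Let $K$ be the set of positions
reachable with it from $k_0:=(t,q_0)$, and set $h(u,q):=u$. For $(u,q)\in K$, let $W$ be the move
of the strategy and fix a disjunct that it makes true. We give $(u,q)$ the predicates and flags
described by this disjunct, and we add the edges
\[
  (u,q)\edge\alpha(v,p)\qquad\text{for }(v,p)\in W\text{ with }u\edge\alpha v
  \text{ and }p\in\Phi_\alpha .
\]
The strategy induces a winning strategy for the original game on this structure. Hence, $\chi$
holds at~$k_0$. So far the relations for $a$ and $\bar a$ are unrelated. We enlarge each of them
by the converse of the other one. This preserves $\chi$, since positive directions occur only in
diamonds. The result is a decorated system, and $h$ is a projection as required.
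\end{proof}

\section{Types}\label{Sect: types}

From now on we fix an $\MSO$-formula $\varphi$ that is preserved under refinement.
In order to cut a system at its negative edges, we route these edges through auxiliary vertices.

\begin{Def}
A \emph{network} $N$ consists of a system with labels in $A^0\cup A^+$, a set of \emph{marked}
states, a finite set of \emph{junctions}, and \emph{incidence relations} $I_\beta$ between states
and junctions, for $\beta\in\Delta^-$. The system $\sem N$ is obtained from the underlying
system by adding an edge $u\edge\beta v$ whenever $u\inc\beta x$ and $v\inc{\bar\beta}x$ for some
junction~$x$. We call $N$ \emph{good} if $\varphi$ holds in $\sem N$ at every marked state.
\end{Def}

A disjoint union of good networks is good, by bisimulation-invariance.
There are two further ways to transfer goodness.

\begin{Def}
Let $h:N\to N'$ map states to states and junctions to junctions. Suppose that $u$ and $h(u)$
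always satisfy the same predicates, and that the neutral edges at $h(u)$ are exactly the images
of those at~$u$.

(a) $h$ is a \emph{morphism} if it preserves marks and incidences, and every positive edge at
$h(u)$ is the image of one at~$u$.

(b) $h$ is a \emph{folding} if it preserves positive edges, every marked state of $N'$ has a
marked preimage, and incidences lift at both ends:
\begin{itemize}
\item if $h(u)\inc\beta x'$, then $u\inc\beta x$ for some $x$ with $h(x)=x'$;
\item if $v'\inc\beta h(x)$, then $v\inc\beta x$ for some $v$ with $h(v)=v'$.
\end{itemize}
\end{Def}

\begin{Lem}\label{Lem: maps}
{\normalfont(a)} If $h:N\to N'$ is a morphism and $N'$ is good, so is $N$.

{\normalfont(b)} If $h:N\to N'$ is a folding and $N$ is good, so is $N'$.
\end{Lem}

\begin{proof}
(a) As $h$ preserves incidences, it preserves negative edges. Hence, the pairs $(h(u),u)$ form a
refinement from $\sem{N'}$ to $\sem N$.

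(b) By the two lifting conditions, every negative edge at $h(u)$ is the image of one at~$u$.
Hence, the pairs $(u,h(u))$ form a refinement from $\sem N$ to $\sem{N'}$.
\end{proof}

\begin{Def}
(a) A \emph{$k$-network} $(N;x_1,\dots,x_k)$ is a network with a tuple of not necessarily
distinct junctions, its \emph{ports}. The $k$-network $N\oplus M$ is obtained from the disjoint
union of two $k$-networks by identifying corresponding ports.

(b) We write $N\equiv N'$ if, for every $k$-network $M$, the network $N\oplus M$ is good exactly
when $N'\oplus M$ is. The class of $N$ is its \emph{type}.

(c) A good $k$-network $T$ is \emph{complete} if $T\oplus M\equiv T$ whenever $T\oplus M$ is good.
\end{Def}

By definition, a part of a network that is attached only at its ports can be exchanged for one of
the same type without affecting goodness. Consequently, all gluing operations are well defined on
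types. Equivalences of this kind are used in \cite{BHM,BKR} to construct $\omega$-categorical
templates for constraint satisfaction problems. Complete networks correspond to the orbits of such
templates. Their role below is similar to that of the extremal elements of~\cite{CDK}.

\begin{Lem}\label{Lem: types}
\begin{enumerate}
\item[\normalfont(a)] For each $k$, there are only finitely many types of $k$-networks.
\item[\normalfont(b)] For every good $N$, there is some $M$ such that $N\oplus M$ is complete.
\item[\normalfont(c)] If $(T;\bar x)$ is complete and $\bar y$ is any tuple of entries of $\bar x$,
  then $(T;\bar y)$ is complete.
\item[\normalfont(d)] If $T$ is complete and $T\oplus M_1$ and $T\oplus M_2$ are good, then so is
  $T\oplus M_1\oplus M_2$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Goodness is expressed by an $\MSO$-sentence. By the composition theorems for disjoint union
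and for the identification of constants (see~\cite{CE}), its truth in $N\oplus M$ depends only on
the $\MSO$-theories of $N$ and $M$ of some fixed quantifier-rank.

(b) Let $C(N)$ be the class of all $M'$ such that $N\oplus M'$ is good. The canonical map
$N\oplus M'\to N\oplus M\oplus M'$ is a morphism. Hence, $C(N\oplus M)\subseteq C(N)$.
By (a), we can choose $M$ such that $N\oplus M$ is good and $C(N\oplus M)$ is minimal.
Then $N\oplus M$ is complete.

(c) Gluing a network along $\bar y$ is a special case of gluing one along $\bar x$.

(d) We have $T\oplus M_1\equiv T$.
\end{proof}

\section{Cycles}\label{Sect: cycles}

We now glue complete networks along the edges of a graph. Graphs are finite and directed, and they
may have loops and parallel edges. Paths, walks and cycles may traverse edges in either direction,
unless they are called directed. A loop is a cycle, and so is a pair of edges joining the same two
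vertices.

\begin{Def}
Let $D$ be a graph.

(a) A \emph{$D$-graph} is a graph with a homomorphism to $D$, which we regard as a labelling of
its vertices and edges. Homomorphisms of $D$-graphs preserve the labels. A surjective
homomorphism $h$ is a \emph{covering} if every edge with source $h(v)$ is the image of an edge
with source $v$, and likewise for targets. The preimage need not be unique.

(b) A \emph{link} is a $D$-graph with two distinct distinguished vertices, its \emph{start} and
its \emph{end}. We write $PQ$ for the series composition of two links, $P\parallel Q$ for their
parallel composition, and $\bar P$ for $P$ with start and end exchanged. The graph $P^\circ$ is
obtained by identifying the start and the end. These operations are defined when the labels match.

(c) Let $\cG$ be a class of $D$-graphs. For links whose starts have the same label and whose ends
have the same label, we write $P\approx Q$ if attaching $P$ to two vertices (possibly equal) of a
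$D$-graph gives a member of $\cG$ exactly when attaching $Q$ does.

(d) The class $\cG$ is \emph{tame} if it satisfies the following axioms.
\begin{enumerate}
\item[(G1)] If there is a homomorphism $H\to H'$ and $H'\in\cG$, then $H\in\cG$.
\item[(G2)] If there is a covering $H\to H'$ and $H\in\cG$, then $H'\in\cG$.
\item[(G3)] $\cG$ contains all paths of length at most~$1$. It is closed under disjoint unions and
  under gluing two graphs at a single vertex.
\item[(G4)] The relation $\approx$ has finite index.
\end{enumerate}
\end{Def}

Note that $\approx$ is compatible with series composition, parallel composition and reversal.

Suppose that each vertex $d$ of $D$ carries a complete network $T_d$, and that each edge $d\to d'$
selects a port of $T_d$ and a port of $T_{d'}$. For a $D$-graph $H$, let $|H|$ be the network that
consists of a copy of $T_d$ for each vertex with label $d$, where the two ports selected by each
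edge are identified.

\begin{Lem}\label{Lem: tame}
If $|H|$ is good for every path $H$ of length~$1$, then the class $\cG$ of all $D$-graphs $H$ such
that $|H|$ is good is tame.
\end{Lem}

\begin{proof}
(G1) A homomorphism $H\to H'$ induces a morphism $|H|\to|H'|$.

(G2) We check that the map $h:|H|\to|H'|$ induced by a covering is a folding. Only the second
lifting condition needs an argument. Let $v'\inc\beta h(x)$, and let $z$ be a junction of one of
the copies in $|H|$ that represents~$x$. In its own copy, $v'$ is incident with a junction $z'$
that is connected to the image of $z$ by a sequence of identifications along edges of $H'$.
This sequence lifts to $H$, starting at~$z$. It ends in a copy that contains a preimage $v$
of $v'$ with $v\inc\beta x$.

(G3) If $H_1$ and $H_2$ are glued at a vertex with label $d$, we can write $|H_i|=T_d\oplus M_i$.
The network of the glued graph is $T_d\oplus M_1\oplus M_2$, and Lemma~\ref{Lem: types}\,(d)
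applies.

(G4) For a link $P$, form $|P|$ with the networks at its start and its end replaced by tuples of
distinct isolated junctions, which we take as ports. Attaching $P$ to a graph $H$ amounts to
gluing this network to $|H|$. The number of its ports is bounded, so the claim follows from
Lemma~\ref{Lem: types}\,(a).
\end{proof}

The next statement is the combinatorial core of the paper.

\begin{Prop}\label{Prop: cycles}
Let $\cG$ be tame. A $D$-graph belongs to $\cG$ if, and only if, all of its cycles do.
\end{Prop}

\begin{proof}
One direction follows from (G1). For the other one, suppose that $H\notin\cG$ is not a cycle and
that all proper subgraphs of $H$ are in~$\cG$. We will construct a graph in $\cG$ that covers $H$,
in contradiction to (G2).

By (G3), $H$ has at least two edges, and it is not the union of two proper subgraphs that meet in
at most one vertex. Hence, $H$ has no loops. As it is not a cycle, it contains two vertices
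$u\ne v$ joined by three internally disjoint paths $p_1,p_2,p_3$.

For an edge $e$ that is traversed from $y$ to $z$, consider the link $H-e$ with start $y$ and
end~$z$. It belongs to~$\cG$. A nonempty word $i_1\dots i_{2m}$ of even length over $\{1,2,3\}$
describes the walk that follows $p_{i_1}$ from $u$ to $v$, then $p_{i_2}$ back to $u$, and so on.
We identify the word with the series composition of the links $H-e$ along this walk.
By (G3), all words belong to~$\cG$. Reversing the word reverses the link.

Every word has a canonical homomorphism to~$H$. We call one of its vertices \emph{full} if all
edges at its image lift to it. A word is \emph{reduced} if adjacent letters are distinct.
In that case consecutive edges $e,e'$ of the walk are distinct. At the vertex where $H-e$ meets
$H-e'$, each of the two supplies the edge that the other one lacks. Thus all vertices of a reduced
word are full, except that the start lacks the first edge of the walk and the end lacks the last
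one.

We claim that there is a reduced word $s$ that begins and ends with $1$ and satisfies
$s^\circ\in\cG$. This suffices. By symmetry, there is also such a word $s'$ for the letter~$2$.
The graphs $s^\circ$ and $s'^\circ$ each have a single vertex that is not full. These two vertices
lie above $u$ and lack different edges. Identifying them gives a graph in $\cG$ that covers~$H$.

\emph{Choice of $s$.}
The $\approx$-classes of the reduced words that begin with $1$ and end with $2$ form a finite
semigroup~$\Sigma$. Let $w$ be such a word whose class is an idempotent of the minimal ideal.
Then $G:=w\Sigma w$ is a group with identity~$w$. We set
\[
  s:=w\,13\,\bar w,\qquad y:=32\,w\,13\,\bar w .
\]
The word $s$ is reduced, it begins and ends with $1$, and $\bar s=w\,31\,\bar w$.
The words $s\,32\,w$ and $\bar s\,32\,w$ are reduced, and they begin and end with~$w$. So their
classes lie in $G$, and there is a word $g$ with class in $G$ such that
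\[
  \bar s\,32\,w\approx g\,s\,32\,w .
\]
The reverse $w\,31\,\bar w\,23\,w$ of $\bar wy$ also has its class in~$G$. Hence,
$(\bar wy)^j\approx\bar w$ for some $j\ge1$. As $y\bar w\approx y$, this means that
$\bar wy^j\approx\bar w$. Both $s$ and $\bar s$ end in $\bar w$, and $y^j$ begins with $32\,w$.
Therefore,
\begin{equation}\label{eq: twist}
  \bar s\approx\bar sy^j\approx gsy^j\approx gs .
\end{equation}

\emph{Removing $g$.}
Fix $n\ge1$ with $g^n\approx w$. We show that $g^{n+1}\parallel w\in\cG$.
Let $z_0,\dots,z_{2n}$ be the vertices that delimit the factors of the word $g^{2n}$.
If $j-i$ is a positive multiple of $n$, we can attach a copy of $w$ from $z_i$ to $z_j$ without
leaving~$\cG$. Indeed, by (G1) we can attach a second copy of the segment $g^{j-i}$, and
$g^{j-i}\approx w$. Let $F\in\cG$ be the result of doing so for all such pairs.

Now take $n$ disjoint copies $P_0,\dots,P_{n-1}$ of $g^{n+1}$. For each $i$, attach a copy of $w$
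from the start of $P_i$ to the end of $P_{i-1}$, with indices modulo~$n$. The resulting graph $F'$
covers $g^{n+1}\parallel w$. It also has a homomorphism to $F$: we send $P_i$ to the segment from
$z_i$ to $z_{i+n+1}$, so that the $i$-th copy of $w$ leads from $z_i$ to $z_{i+n}$ if $i>0$, and
from $z_0$ to $z_{2n}$ if $i=0$. By (G1) and (G2), it follows that $g^{n+1}\parallel w\in\cG$.

By (G3), we have $(g^{n+1}\parallel w)s\in\cG$. By (G1), we obtain
$(g^{n+1}s)\parallel(ws)\in\cG$. Here $ws\approx s$, and $g^{n+1}s\approx gs\approx\bar s$
by~\eqref{eq: twist}. Thus $\bar s\parallel s\in\cG$. This graph covers $s^\circ$, which proves
the claim.
\end{proof}

\section{Finite unravellings}\label{Sect: unravelling}

A strategy in a parity game controls only the directed cycles of its graph. We get rid of the
other cycles by passing to a suitable finite quotient of the unravelling. The last step of the
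proof follows an idea of Boja\'nczyk~\cite{Boj}, who obtained finite models for two-way automata
from bounds on the walks in a tree.

\begin{Def}
A $D$-graph is \emph{closed} if, for every vertex $v$ with label $d$, every edge of $D$ with
source $d$ is the label of an edge with source~$v$.
\end{Def}

\begin{Prop}\label{Prop: unravelling}
Let $\cG$ be a tame class that contains all $D$-graphs which are directed cycles.
For every vertex $d$ of $D$, there is a closed graph in $\cG$ that has a vertex with label~$d$.
\end{Prop}

\begin{proof}
Let $U$ be the (possibly infinite) tree of all directed walks in $D$ that start at~$d$.
Its finite subtrees belong to $\cG$, by (G3).

The \emph{track} of a nonempty walk is the sequence of the labels of its edges, each with the
direction in which it is traversed. We identify a track with the link that is a simple path with
these labels and directions. By (G4), the tracks in a given $\approx$-class form a regular
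language. We call the class of a track $c$ \emph{bad} if $c^\circ$ is defined, $cc\approx c$, and
$c^\circ\notin\cG$. Let $B_n$ be the regular language of all tracks $c_1\cdots c_n$ whose
factors $c_i$ lie in one and the same bad class.

We claim that, for large $n$, no walk in $U$ has its track in~$B_n$. Suppose otherwise.
Let $F$ be a finite subtree containing such a walk, and consider the $n+1$ vertices that delimit
its factors. The part of the walk between any two of them has a track in the bad class.
By (G1), these vertices are therefore distinct, and identifying any two of them in $F$ produces a
graph outside of~$\cG$. Let $X$ be the set of these vertices.

Starting at the root $u_0$, choose a successor $u_{i+1}$ of $u_i$ whose subtree contains as many
elements of $X$ as possible, and stop when no such subtree contains any. We call $i$ a
\emph{drop} if the subtree at $u_i$ contains some $x_i\in X$ outside of the subtree at $u_{i+1}$.
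The last index counts as a drop. If $m$ bounds the out-degree of $D$ and there are $r$ drops, then
$|X|\le(m+1)^r$. For each drop $i$, let $q_i$ be the directed path from $u_i$ to~$x_i$.
For large $n$, there are drops $i<j$ such that $u_i$ and $u_j$ have the same label, and such that
$q_i\approx q_j$ or both paths have length~$0$.

Let $p$ be the directed path from $u_i$ to~$u_j$. Identifying $x_i$ with $x_j$ turns $F$ into the
cycle $(\bar q_ipq_j)^\circ$ with some trees attached. The cycle $(\bar q_ipq_i)^\circ$ has a
homomorphism to the directed cycle $p^\circ$ with $q_i$ attached at one vertex. Hence, it belongs
to $\cG$, and so does $(\bar q_ipq_j)^\circ$. By (G3), the whole graph belongs to~$\cG$.
This contradiction proves the claim.

Fix such an $n$ and a finite automaton for~$B_n$. For a vertex $x$ of $U$, let $Z(x)$ be the set
of states that the automaton can reach by reading the track of a (possibly empty) walk that ends
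in~$x$. By the claim, no $Z(x)$ contains a final state. Let $H$ be the quotient of $U$ that
identifies vertices with the same label and the same set $Z(x)$, as well as edges that then have
the same source, target and label. This graph is finite and closed. The sets $Z(x)$ are closed
under the transitions of the automaton along every edge of $U$, in both directions. The same is
therefore true in $H$, and no walk in $H$ has its track in~$B_n$.

Suppose that $H$ has a cycle $c^\circ\notin\cG$. Some power $c^k$ has an idempotent class.
This class is bad, since $(c^k)^\circ$ covers~$c^\circ$. Going around the cycle $kn$ times gives a
walk with track in $B_n$, which is impossible. Hence, $H\in\cG$ by
Proposition~\ref{Prop: cycles}.
\end{proof}

\section{The reduction}\label{Sect: reduction}

We say that $(A^0,A^+,A^-)$ has the \emph{characterisation property} if the implication
(1)~$\Rightarrow$~(3) of Theorem~\ref{Thm: main} holds for these labels and for every finite set of
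predicates. Our aim is the following statement.

\begin{Thm}\label{Thm: reduction}
If $(A^0,A^+,\emptyset)$ has the characterisation property, then so does $(A^0,A^+,A^-)$.
\end{Thm}

We assume the hypothesis and construct an $\Lpm$-formula equivalent to~$\varphi$. It describes a
game in which Eve presents a piece of a system without negative edges. For every negative edge
leaving this piece, she announces a complete type that relates it to the point of entry.
Adam then chooses one of these edges.

\subsection*{The winning condition}

Let $\Theta$ contain one complete $2$-network for each type of such networks. This set is finite.
For $\theta\in\Theta$, let $\theta'$ be the $1$-network that keeps only the second port.
It is complete by Lemma~\ref{Lem: types}\,(c).

The types of $2$-networks form a finite semigroup under series composition. We call a type
\emph{safe} if identifying the two ports of its members gives good networks.
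Let $\mathcal W\subseteq\Theta^\omega$ be the set of sequences that can be cut into a finite prefix
and infinitely many finite nonempty blocks, all of which have the same safe idempotent type as
their product. This language is $\omega$-regular. We fix a deterministic parity automaton for it,
with initial state $q_0$ and transitions $q\mapsto q\cdot\theta$.

\subsection*{The moves}

We use the flags
\[
  \Gamma:=\{\star\}\ \cup\ \Delta^-\ \cup\ (\Delta^-\times\Theta).
\]

\begin{Def}
Let $\fK$ be a decorated system and $\theta\in\Theta$. The network $N_\theta(\fK)$ is obtained from
$\fK$ as follows. We add a junction $o$ and glue $\theta'$ to it. Then we process the flags of
every state~$k$.
\begin{itemize}
\item For the flag $\star$, we mark $k$.
\item For a flag $\beta$, we set $k\inc\beta o$.
\item For a flag $(\beta,\eta)$, we add a junction $y_{k,\beta,\eta}$ with
  $k\inc\beta y_{k,\beta,\eta}$, and we glue a new copy of $\eta$ to the pair
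  $(o,y_{k,\beta,\eta})$.
\end{itemize}
\end{Def}

\begin{Lem}\label{Lem: moves}
For $\iota\in\{\star\}\cup\Delta^-$ and $\theta\in\Theta$, there is an $\Lpm$-formula
$\chi_{\iota,\theta}$ over decorated systems such that $\fK,k\models\chi_{\iota,\theta}$ if, and
only if, $\iota\in\delta(k)$ and there is a set $Y\ni k$ that is closed under neutral successors
and for which $N_\theta(\fK|_Y)$ is good.
\end{Lem}

\begin{proof}
The network $N_\theta(\fK|_Y)$ is produced from $\fK$ and $Y$ by an $\MSO$-transduction.
Hence, the property is $\MSO$-definable~\cite{CE}. By our hypothesis, it remains to show that it is
preserved under refinement.

Let $Z$ be a refinement from $\fK$ to $\fK_1$ containing $(k,k_1)$, and let $Y$ be a witness
for~$k$. Consider the substructure $\mathfrak Z$ of $\fK\times\fK_1$ with universe
$Z\cap(Y\times K_1)$, and let $Y_1$ be its image in~$K_1$. By (back), $Y_1$ is closed under neutral
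successors. The two coordinate maps respect the flags. So they extend to maps
\[
  N_\theta(\fK|_Y)\longleftarrow N_\theta(\mathfrak Z)\longrightarrow N_\theta(\fK_1|_{Y_1})
\]
that send each glued copy identically onto the corresponding one. The left map is a morphism,
by (forth). The right map is a folding. Indeed, neutral edges lift by (back), incidences lift at
$o$ because the map is surjective, and they clearly lift at states and at the other junctions.
By Lemma~\ref{Lem: maps}, $Y_1$ is a witness for~$k_1$.
\end{proof}

We define an equation system whose indices are the triples $(\iota,\theta,q)$, where $\iota$ and
$\theta$ are as in the lemma and $q$ is a state of the automaton for~$\mathcal W$. The priority of
such a triple is that of~$q$. The formula $\psi_{\iota,\theta,q}$ is obtained from the formula
$\chi_{\iota,\theta}^\exists$ of Lemma~\ref{Lem: projection} by the substitution
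\begin{equation}\label{eq: U}
  U_\delta\ :=\ \bigwedge_{\beta\in\Delta^-}[\beta]
      \bigvee_{(\beta,\eta)\in\delta}X_{\bar\beta,\,\eta,\,q\cdot\eta}\,.
\end{equation}
Finally, let
\[
  \psi:=\bigvee_{\theta\in\Theta}\psi^*_{\star,\theta,q_0}\ \in\ \Lpm .
\]
Note that Eve wins an infinite play $(t_i,\iota_i,\theta_i,q_i)_{i<\omega}$ that starts with the
state $q_0$ exactly when $\theta_1\theta_2\ldots\in\mathcal W$.
Theorem~\ref{Thm: reduction} follows from the next two lemmas.

\begin{Lem}
$\fS,s\models\varphi$ implies $\fS,s\models\psi$.
\end{Lem}

\begin{proof}
We turn $\fS$ into a network $N$ by marking $s$ and by replacing each negative edge by a junction
of its own. Thus, for $u\edge\beta v$, there is a junction $x(u,\beta,v)$ with
$u\inc\beta x(u,\beta,v)$ and $v\inc{\bar\beta}x(u,\beta,v)$. We also add an isolated
junction~$x_0$. Since $\sem N=\fS$, this network is good. We take all of its junctions as ports and
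extend it to a complete network $T=N\oplus M$. For ports $x$ and $y$,
Lemma~\ref{Lem: types}\,(c) provides an element $\theta(x,y)\in\Theta$ with
$\theta(x,y)\equiv(T;x,y)$.

Eve starts at $(s,\star,\theta(x_0,x_0),q_0)$. At a position $(t,\iota,\theta,q)$, she remembers a
port $x$ such that $\theta'\equiv(T;x)$ and such that either $t\inc\iota x$, or $\iota=\star$ and
$t=s$. Initially this port is~$x_0$. She plays the set of all positions
\[
  (v,\bar\beta,\eta,q\cdot\eta)\qquad\text{with}\qquad
  \beta\in\Delta^-,\quad u\edge\beta v,\quad \eta=\theta\bigl(x,x(u,\beta,v)\bigr).
\]
When Adam selects one of them, she remembers a corresponding port $x(u,\beta,v)$.

Let us check that this move is legal. Let $\fK$ be $\fS$ without its negative edges. We give each
state $u$ the flags $(\beta,\theta(x,x(u,\beta,v)))$ for all negative edges $u\edge\beta v$, and we
give $t$ the additional flag~$\iota$. The identity is a projection, and $u\in U_{\delta(u)}$
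by~\eqref{eq: U}. In $N_\theta(\fK)$, we replace $\theta'$ by a copy of $(T;x)$, and we replace the
network glued in for a flag $(\beta,\eta)$ of $u$ by a copy of some $(T;x,x(u,\beta,v))$ of the
same type. The resulting network has a morphism to $T$ that is the identity on $\fK$ and on each
copy. Hence, it is good, and so is $N_\theta(\fK)$. Thus $\fK,t\models\chi_{\iota,\theta}$, and the
move is legal by Lemma~\ref{Lem: projection}.

Consider an infinite play with remembered ports $x_0,x_1,\dots$\,. Then
$\theta_{i+1}=\theta(x_i,x_{i+1})$. By Ramsey's theorem, there are indices $i_0<i_1<\cdots$ such that
all $x_{i_m}$ are equal and all products $\theta_{i_m+1}\cdots\theta_{i_n}$ with $m<n$ have the same
type. This type is idempotent. Take the series composition of the networks $(T;x_i,x_{i+1})$ for
$i_0\le i<i_1$ and identify its two ports. The result has a morphism to $T$, so the type is safe.
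Consequently, Eve wins.
\end{proof}

\begin{Lem}
$\fS,s\models\psi$ implies $\fS,s\models\varphi$.
\end{Lem}

\begin{proof}
Fix a positional winning strategy for Eve from some position $\pi_0=(s,\star,\theta_0,q_0)$.
We define a graph $D$ whose vertices are the positions reachable with this strategy.

Let $\pi=(t,\iota,\theta,q)$ be such a position and let $W_\pi$ be Eve's move.
By Lemmas~\ref{Lem: projection} and~\ref{Lem: moves}, after restricting to the set $Y$, we obtain a
decorated system $\fK_\pi$, a projection $h_\pi:\fK_\pi\to\fS$ and a state $k_\pi$ with the following
properties.
\begin{enumerate}
\item[(i)] $h_\pi(k_\pi)=t$ and $\iota\in\delta(k_\pi)$.
\item[(ii)] $N_\theta(\fK_\pi)$ is good.
\item[(iii)] For every state $k$ and every negative edge $h_\pi(k)\edge\beta v$, there is a flag
  $(\beta,\eta)\in\delta(k)$ such that $\rho:=(v,\bar\beta,\eta,q\cdot\eta)$ belongs to $W_\pi$.
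\end{enumerate}
We take $o$ and all junctions $y_{k,\beta,\eta}$ as the ports of $N_\theta(\fK_\pi)$, and we extend
this network to a complete one~$T_\pi$ by Lemma~\ref{Lem: types}\,(b). For each triple $(k,\beta,v)$
as in (iii), we choose such a flag and add to $D$ an edge $\pi\to\rho$. It selects the port
$y=y_{k,\beta,\eta}$ of $T_\pi$ and the port $o$ of~$T_\rho$.

The network $(T_\pi;o,y)$ is good and of the form $\eta\oplus M_1$. Likewise, $(T_\rho;o)$ is good and
of the form $\eta'\oplus M_2$. As $\eta$ and $\eta'$ are complete, it follows that
\begin{equation}\label{eq: types}
  (T_\pi;o,y)\equiv\eta\qquad\text{and}\qquad (T_\pi;y)\equiv\eta'\equiv(T_\rho;o).
\end{equation}
The network $\eta'\oplus\eta'$ is good since it has a morphism to~$\eta'$. Hence, every path of
length~$1$ has a good network. By Lemma~\ref{Lem: tame}, the class $\cG$ of all $D$-graphs $H$ such
that $|H|$ is good is tame.

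Let $C$ be a $D$-graph that is a directed cycle, and let $\eta_1,\dots,\eta_n$ be the elements of
$\Theta$ that belong to its edges. There is a play according to the strategy that reaches a label
of $C$ and then follows the labels of $C$ forever. Eve wins it, so its sequence of types has a
factorisation as in the definition of~$\mathcal W$. Two of the cut points lie in the periodic part
and are congruent modulo~$n$. Thus some rotation of some power $(\eta_1\cdots\eta_n)^j$ has a safe
product. By~\eqref{eq: types}, the directed cycle that runs $j$ times around $C$ belongs to~$\cG$.
It covers $C$, so $C\in\cG$.

By Proposition~\ref{Prop: unravelling}, there is a closed graph $H\in\cG$ that has a vertex with
label~$\pi_0$. Let $Z$ relate every copy in $|H|$ of a state $k$ of some $\fK_\pi$ to the state
$h_\pi(k)$. We claim that $Z$ is a refinement from $\sem{|H|}$ to~$\fS$.
Networks are glued only at junctions. So the neutral and the positive edges at a copy of $k$ are
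those of $\fK_\pi$, and the conditions for them hold because $h_\pi$ is a projection.
Consider a negative edge $h_\pi(k)\edge\beta v$. Since $H$ is closed, the edge of $D$ for
$(k,\beta,v)$ identifies the junction $y_{k,\beta,\eta}$ of the given copy with the junction $o$ of a
copy of~$T_\rho$. We have $k\inc\beta y_{k,\beta,\eta}$, and (i) gives $k_\rho\inc{\bar\beta}o$ and
$h_\rho(k_\rho)=v$. This yields the required edge $k\edge\beta k_\rho$.

The copies of $k_{\pi_0}$ are marked and $|H|$ is good. Hence, they satisfy~$\varphi$. As $Z$ relates
them to $s$, it follows that $\fS,s\models\varphi$.
\end{proof}

\subsection*{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{Thm: main}, {\normalfont(1)~$\Rightarrow$~(3)}]
By Theorem~\ref{Thm: CDK}, the triple $(A^0,\emptyset,\emptyset)$ has the characterisation property.
(For $A^0=\emptyset$ this is trivial, since an invariant formula then depends only on the predicates
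of the current state.) By Theorem~\ref{Thm: reduction}, so does $(A^0,\emptyset,A^+)$, where the
labels in $A^+$ are declared negative.

A relation $Z$ is a refinement exactly when $Z^{-1}$ is a refinement with the positive and negative
labels exchanged. Hence, negation maps the preserved formulae for $(A^0,A^+,\emptyset)$ to those for
$(A^0,\emptyset,A^+)$. It also exchanges the two versions of~$\Lpm$. Thus $(A^0,A^+,\emptyset)$ has
the characterisation property. A second application of Theorem~\ref{Thm: reduction} shows that
$(A^0,A^+,A^-)$ has it as well.
\end{proof}

We record two consequences for ordinary systems and the ordinary two-way $\mu$-calculus, which has
diamonds and boxes for every label in both directions.

\begin{Cor}\label{Cor: polarity}
Let $\varphi$ be an $\MSO$-formula that, over finite systems, is invariant under two-way bisimulation
and monotone or antitone in each edge relation. Then $\varphi$ is equivalent, over finite systems, to
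a formula of the two-way $\mu$-calculus. The same holds over finite systems all of whose edge
relations are symmetric.
\end{Cor}

\begin{proof}
We apply Theorem~\ref{Thm: main} with $A^0=\emptyset$. In the symmetric case, we first replace each
atom $E_axy$ by $E_axy\lor E_ayx$. The resulting formula satisfies the hypotheses over all finite
systems.
\end{proof}

The second hypothesis holds in particular if no edge relation occurs in $\varphi$ both positively and
negatively. For a system $\fS$, let $\fS^\pm$ be the system that has a positive and a negative copy of
each edge relation of~$\fS$.

\begin{Cor}\label{Cor: diagonal}
A property of finite pointed systems is definable in the two-way $\mu$-calculus if, and only if, it
has the form $\{(\fS,s):\fS^\pm,s\models\varphi\}$ for an $\MSO$-formula $\varphi$ that is preserved
under refinement over finite systems.
\end{Cor}

\begin{proof}
Given a formula of the two-way $\mu$-calculus in negation normal form, we let its diamonds refer to the
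positive copies and its boxes to the negative ones, and we translate the result into $\MSO$.
Conversely, we apply Theorem~\ref{Thm: main} and identify the two copies of each label.
\end{proof}

\section{Conclusion}

We have shown that, over finite systems,
\begin{itemize}
\item the fragment of $\MSO$ preserved under two-way refinement is $\Lpm$ (Theorem~\ref{Thm: main});
\item the Janin--Walukiewicz theorem holds for two-way bisimulation when every edge relation has a
  polarity (Corollary~\ref{Cor: polarity});
\item the full two-way $\mu$-calculus consists of the refinement-preserved $\MSO$-properties,
  restricted to systems whose positive and negative edges agree (Corollary~\ref{Cor: diagonal}).
\end{itemize}

Polarities enter the proof through Lemma~\ref{Lem: maps}\,(a), by which splitting a junction preserves
goodness. This fails for an edge that serves diamonds and boxes in both directions.
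By Corollary~\ref{Cor: diagonal}, the unrestricted two-way version of the finite Janin--Walukiewicz
theorem is equivalent to the following statement, which no longer mentions fixed points.

\begin{Conj}
For every $\MSO$-formula $\varphi$ that is invariant under two-way bisimulation over finite systems,
there is an $\MSO$-formula $\hat\varphi$, preserved under refinement over finite systems, such that
$\fS,s\models\varphi$ if, and only if, $\fS^\pm,s\models\hat\varphi$.
\end{Conj}

It also remains to be seen whether Proposition~\ref{Prop: cycles} can be applied to guarded logics,
where the pieces overlap in tuples of elements.

\end{document}
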